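# A short proof of the sharp density bound for monochromatic infinite paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lo, Sanhueza-Matamala and Wang proved that every 2-edge-colouring of the complete graph on $\mathbb N$ contains a monochromatic infinite path of upper density at least $(9+\sqrt{17})/16$. Corsten, DeBiasio, Lamaison and Lang obtained the optimal constant $(12+\sqrt8)/17$ using Szemerédi's regularity lemma. We give a short, self-contained proof of the optimal lower bound, and hence of both results. It uses only greedy constructions, counting and the AM–GM inequality.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The *upper density* of a subgraph $P$ of the complete graph $K_{\mathbb N}$ is
$$\overline d(P)=\limsup_{n\to\infty}\frac{|V(P)\cap[n]|}{n}.$$

Erdős and Galvin [3] proved that every 2-edge-colouring of $K_{\mathbb N}$ contains a monochromatic infinite path of upper density at least $2/3$. DeBiasio and McKenney [2] improved this to $3/4$, and Lo, Sanhueza-Matamala and Wang [5] to $(9+\sqrt{17})/16\approx0.82019$. Corsten, DeBiasio, Lamaison and Lang [1] then proved the following theorem, which contains the main theorem of [5]. They also showed that its constant is best possible.

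**Theorem.** *Every red/blue colouring of the edges of $K_{\mathbb N}$ contains a monochromatic infinite path $P$ with*
$$\overline d(P)\ge\frac{12+\sqrt8}{17}\approx0.87226.$$

**Earlier proofs.** The proof in [5] runs an online algorithm with four types of vertices in each colour, follows its parameters over several scales, and ends with a linear programming certificate. The proof in [1] applies the regularity lemma to pass from paths to matchings, and finds the matchings using König's theorem. It then needs a technical lemma on the oscillation of sequences. Lamaison's generalisation [4] also uses the regularity lemma, together with max-flow min-cut and an optimisation problem for functions. I know of no other proof that reaches the bound of [5].

**What is new.** The contribution of this paper is a simpler proof, which quotes no result from these papers. There are two simplifications.

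1. We build the paths directly and greedily in the original graph (Lemmas 2 and 3). This removes the regularity lemma and all matching theory.
2. Since we need not pass to finite reduced graphs, one set $A\subseteq\mathbb N$ records all that we use about the colouring, at every scale. The optimisation becomes a statement about intervals in $A$ and its complement, proved by iterating one inequality (Lemma 4).

**Ideas taken from earlier work.** The reduction to path forests (Lemma 1) goes back to [3, 2]. The vertex colouring is the one from the usual proof of Ramsey's theorem. It is used for the same purpose in [4], and an ultrafilter version is mentioned in [2]. The key idea of comparing the $k$th smallest blue degree of a red vertex with $k$ comes from [1]. Lemmas 2 and 3 are path versions of two claims about matchings in that paper, and Lemma 4 replaces its oscillation lemma. Merging two paths through a vertex, and an argument with decreasing ratios, both appear in [5, Section 3].

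## 2. From forests to paths

Fix a red/blue colouring of the edges of $K_{\mathbb N}$. We colour the vertices as well. Put $U_0=\mathbb N$. For $v=1,2,\dots$, choose an infinite set $U_v\subseteq U_{v-1}\setminus\{v\}$ such that all edges from $v$ to $U_v$ have the same colour, and give $v$ that colour. Let $R$ and $B$ be the sets of red and blue vertices. Since the sets $U_v$ are nested, we have:

> $(*)$ For any two vertices of colour $c$, infinitely many vertices are joined to both by edges of colour $c$.

A *$c$-forest* is a finite family of vertex-disjoint finite paths, each of which has all its edges of colour $c$, alternates between $R$ and $B$, and has both ends of colour $c$. A single vertex of colour $c$ counts as such a path. Let $m_c(n)$ be the least number of elements of $[n]$ missed by a $c$-forest. The forest may use vertices outside $[n]$.

**Lemma 1.** *If $\liminf_{n\to\infty} m_c(n)/n\le\delta<1$, then there is an infinite path with all edges of colour $c$ and upper density at least $1-\delta$.*

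*Proof.* We construct finite paths $P_0,P_1,\dots$, each an initial segment of the next, whose edges and last vertices have colour $c$. As $\delta<1$, some vertex has colour $c$. Take it as $P_0$.

Given $P_{i-1}$, choose $n_i\ge i$ with
$$m_c(n_i)+3|V(P_{i-1})|\le(\delta+1/i)\,n_i,$$
and a $c$-forest $F$ missing exactly $m_c(n_i)$ elements of $[n_i]$. Delete from $F$ the vertices of $P_{i-1}$, together with those of their $F$-neighbours that do not have colour $c$. This deletes at most $3|V(P_{i-1})|$ vertices. Every surviving vertex not of colour $c$ keeps both its neighbours, so what remains is a $c$-forest disjoint from $P_{i-1}$.

Append its paths to $P_{i-1}$ one at a time, each through a new vertex outside $F$ given by $(*)$. The resulting path $P_i$ misses at most $(\delta+1/i)n_i$ elements of $[n_i]$. So $\bigcup_iP_i$ has upper density at least $1-\delta>0$, and in particular it is infinite. $\square$

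## 3. Two greedy constructions

For $v\in R$, let $d(v)\in\{0,1,2,\dots\}\cup\{\infty\}$ be the number of blue edges from $v$ to $B$. Define
$$A=\{k\in\mathbb N:\ \text{at least $k$ vertices $v\in R$ have } d(v)\le k\}.$$
An *interval of length $t$* is a set $[x,x+t]=\{x,x+1,\dots,x+t\}$. Note that it has $t+1$ elements.

We show that if every blue forest misses many vertices, then $A$ contains a long interval. Likewise, if every red forest misses many vertices, then the complement of $A$ contains a long interval.

Both proofs use the same operation. Suppose that we are building a $c$-forest, and that an unused vertex of the other colour has edges of colour $c$ to ends of two different paths. Then we can *merge* these two paths through that vertex.

In this section $n,t\in\mathbb N$, and we put $r=|R\cap[n]|$ and $b=|B\cap[n]|$.

**Lemma 2.** *If $m_{\rm blue}(n)>t$, then $A\cap[r]$ contains an interval of length $t$.*

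*Proof.* Start with every vertex of $B$ as a one-vertex path. At all times, keep exactly one end of each path marked. Examine the vertices of $R\cap[n]$ in nondecreasing order of $d$. If the current vertex has blue edges to two marked vertices, merge their paths through it. Otherwise reject it.

At the end, the paths that meet $[n]$ form a blue forest covering all of $[n]$ except the rejected vertices. So at least $t+1$ vertices are rejected.

Let $v$ be the $(t+1)$st rejected vertex, and let $x$ be the number of merges made before $v$ is examined. Each merge increases the number of unmarked vertices of $B$ by one, so at that moment exactly $x$ vertices of $B$ are unmarked. As $v$ is rejected, $d(v)\le x+1$. Hence the $x+t+1\le r$ vertices examined up to and including $v$ all have $d\le x+1$. By the definition of $A$, this gives $[x+1,x+t+1]\subseteq A\cap[r]$. $\square$

**Lemma 3.** *Let $q=\lceil n^{1/3}\rceil$. If $m_{\rm red}(n)>t+3q^2$, then $[b]\setminus A$ contains an interval of length $t$.*

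*Proof.* The vertices of $R\cap[n]$ alone form a red forest, so $b\ge m_{\rm red}(n)>t$. Put $h=b-t$, and suppose for a contradiction that $A$ meets $[i,i+t]$ for every $i\in[h]$. Then, for each such $i$, at least $i$ red vertices have $d\le i+t$. So we can choose distinct $v_1,\dots,v_h\in R$ in turn with $d(v_i)\le i+t$. Reverse their order by putting $u_j=v_{h-j}$ for $0\le j<h$. Since $d(u_j)\le b-j$,
$$u_j\text{ has at least $j$ red edges to }B\cap[n].\tag{1}$$

As $h\le q^3$, these vertices are partitioned by the blocks
$$W_\ell=\{u_j:\ \ell q^2\le j<(\ell+1)q^2\},\qquad 0\le\ell<q,$$
each of size at most $q^2$. Start with every $u_j$ as a one-vertex path, and leave the first two blocks alone. For $\ell=2,\dots,q-1$ in turn, merge paths with ends in $W_\ell$ through unused vertices of $B\cap[n]$, using red edges, for as long as possible.

When stage $\ell$ stops, the total number of merges so far is at most $|W_2|+\dots+|W_\ell|\le(\ell-1)q^2$. By (1), every vertex of $W_\ell$ therefore still has at least $q^2$ red edges to unused vertices of $B\cap[n]$. Pick one end of each path with ends in $W_\ell$. No unused vertex of $B\cap[n]$ has red edges to two of these ends, since no further merge is possible. So there are at most $n/q^2\le q$ such paths.

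In the end at most $2q^2+q\cdot q=3q^2$ paths remain. We began with $h$ paths, so we made at least $h-3q^2$ merges, each covering a new vertex of $B\cap[n]$. Add the uncovered vertices of $R\cap[n]$ as one-vertex paths. The resulting red forest misses at most $b-h+3q^2=t+3q^2$ elements of $[n]$, a contradiction. $\square$

## 4. Intervals in a set and its complement

**Lemma 4.** *Let $A$ be any subset of $\mathbb N$ and let $\lambda>0$. Suppose that for every sufficiently large integer $t$ there are intervals $[x,x+t]\subseteq A$ and $[y,y+t]\subseteq\mathbb N\setminus A$ with $x+y\le\lambda t$. Then $\lambda\ge3+\sqrt8$.*

*Proof.* Call $A$ and $\mathbb N\setminus A$ the two *classes*. For large $t$, take the first interval of length $t$ in each class. Let $x_t<y_t$ be their left ends, listed in increasing order, and put $\rho_t=y_t/x_t>1$. By hypothesis, $x_t+y_t\le\lambda t$.

Let $s=y_t-x_t$. The two intervals are disjoint, so $s>t$. We claim that $x_s\ge y_t$. Indeed, an interval of length $s$ in the class of $y_t$ cannot start before $y_t$, by the minimality of $y_t$. An interval of length $s$ in the class of $x_t$ cannot start before $x_t$ and cannot contain $y_t=x_t+s$, so it starts after $y_t$. This proves the claim.

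It follows that
$$1+\rho_s=\frac{x_s+y_s}{x_s}\le\frac{\lambda s}{y_t}=\lambda\Bigl(1-\frac1{\rho_t}\Bigr).$$
By the AM–GM inequality,
$$\rho_t-\rho_s\ \ge\ \rho_t+\frac{\lambda}{\rho_t}+1-\lambda\ \ge\ 2\sqrt\lambda+1-\lambda\ =\ 2-(\sqrt\lambda-1)^2.$$
If $\lambda<3+\sqrt8=(1+\sqrt2)^2$, then the right-hand side is a positive constant. Repeating the step from $t$ to $s$ would then make the ratio drop below $1$, which is impossible. $\square$

## 5. Proof of the theorem

Let $\delta=1/(5+\sqrt8)$, so that $1-\delta=(12+\sqrt8)/17$. By Lemma 1, it suffices to show that $\liminf m_c(n)/n\le\delta$ for some colour $c$. Suppose not. Then there is a $\lambda$ with $0<\lambda<3+\sqrt8$ such that
$$\liminf_{n\to\infty}\frac{m_c(n)}n>\frac1{\lambda+2}\qquad\text{for both colours }c.$$

Given $t\in\mathbb N$, put $n=\lfloor(\lambda+2)t\rfloor$. As $t\to\infty$, the ratio $(t+3\lceil n^{1/3}\rceil^2)/n$ tends to $1/(\lambda+2)$. So Lemmas 2 and 3 both apply for every sufficiently large $t$. With $r=|R\cap[n]|$ and $b=|B\cap[n]|$, they give intervals
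$$[x,x+t]\subseteq A\cap[r]\qquad\text{and}\qquad[y,y+t]\subseteq[b]\setminus A.$$
Thus $x+y+2t\le r+b=n\le(\lambda+2)t$, that is, $x+y\le\lambda t$. Lemma 4 now gives $\lambda\ge3+\sqrt8$, a contradiction. $\blacksquare$
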